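\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,cite,algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Certified Optimization Workflows for the Shipment Selection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time workflow with a worst-case guarantee for the Shipment Selection Problem (SSP), for which a recent hybrid quantum-classical workflow offers only empirical evidence. We treat single-shipment insertions with nonnegative values, arbitrary feasibility restrictions, and compatibility weights that are products of a flow between shipments and a distance between gaps. With at most $M$ gaps and $M$ shipments, our randomized algorithm achieves approximation ratio $O(\sqrt{M/\log M})$ and returns an upper bound that certifies it. This model is the Maximum Quadratic Assignment Problem with lists. The best previous ratio was $O(\sqrt M)$ without lists and $O(\sqrt M+k)$ when each list omits at most $k$ entries. We improve the first bound and remove the dependence on $k$ from the second. The algorithm rounds the Adams--Johnson linear relaxation with an exponentially tilted Poisson process. A matching lower bound shows that the integrality gap of this relaxation is $\Theta(\sqrt{M/\log M})$. The algorithm is classical, and any hybrid workflow that adds its output to the candidate batch inherits the guarantee.
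\end{abstract}

\section{Introduction}

Canceled shipments leave idle gaps in the schedule of an electric truck fleet. An operator can recover revenue by inserting other shipments, but charging stops, time windows and driver shifts allow only some of them in any one gap. The insertions also interact, since their joint value depends on where and when they take place. The Shipment Selection Problem (SSP) asks for the best feasible set of insertions.

Lopez-Ruiz \emph{et al.}~\cite{source} introduced this problem and addressed it with Iterative-QAOA followed by classical refinement. They studied single-shipment insertions with up to 130 qubits in simulation and 35 on hardware, and their refined solutions match the SCIP optimum on most of these instances. They prove no bound on solution quality, so their results leave open what can be promised for new or larger instances.

Computationally, this version of the SSP is a Maximum Quadratic Assignment Problem (MaxQAP) in which each gap has a list of allowed shipments. For MaxQAP of size $M$ without lists, Nagarajan and Sviridenko~\cite{NS} obtained the ratio $O(\sqrt M\log^2M)$. Makarychev, Manokaran and Sviridenko~\cite{MMS} improved it in 2010 to $O(\sqrt M)$ by rounding the linear program (LP) of Adams and Johnson~\cite{AJ}. To our knowledge this is still the best ratio, and the integrality gap of that LP was known only to lie between $\Omega(\sqrt M/\log M)$ and $O(\sqrt M)$~\cite{NS,MMS}. The analysis in~\cite{MMS} uses a uniformly random assignment, which lists can forbid. Nanta, Suppakitpaisarn and Sripratak~\cite{NSS} extended it to lists of size at least $M-k$, with ratio $O(\sqrt M+k)$, and left better ratios for large $k$ open. When each gap rules out a constant fraction of the pool, their bound is $O(M)$.

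In this work we obtain the ratio $O(\sqrt{M/\log M})$ for arbitrary lists and show that it is tight for the LP (Table~\ref{tab}). We keep two ideas from~\cite{NS,MMS}: separating heavy from light interactions, and collecting the heavy ones in stars. Sampling proposals and deleting conflicts is standard in contention resolution~\cite{CVZ,BZ}. The gain available from upper tails, and the critical density $\sqrt{\log M/M}$, are known from the alignment of independent \emph{random} graphs~\cite{DGH}. Three ingredients make this gain available on every instance:
\begin{itemize}
\item a \emph{crossing} operation that recombines pairs in the LP solution without leaving the lists;
\item an exponential tilt of the rounding, supported on crossed pairs;
\item a Ramsey argument showing that the tilt can be made nearly conflict-free, unless stars already give a good solution.
\end{itemize}

Section~\ref{sec:form} sets out the model, the relaxation and the rounding process. Section~\ref{sec:methods} constructs the tilt and the workflow. Section~\ref{sec:results} proves the guarantee and its tightness, and Section~\ref{sec:concl} discusses limitations. The remaining proofs are in Section~\ref{sec:SI}.

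\begin{table}[t]
\caption{Polynomial-time worst-case ratios with at most $M$ gaps and $M$ shipments. Smaller is better.}
\label{tab}
\centering
\begin{tabular}{lll}
\toprule
Method & Lists & Ratio\\
\midrule
Iterative-QAOA~\cite{source} & arbitrary & none proved\\
Nagarajan--Sviridenko~\cite{NS} & complete & $O(\sqrt M\log^2M)$\\
Makarychev \emph{et al.}~\cite{MMS} & complete & $O(\sqrt M)$\\
Nanta \emph{et al.}~\cite{NSS} & size $\ge M-k$ & $O(\sqrt M+k)$\\
Theorem~\ref{thm:main} & arbitrary & $O(\sqrt{M/\log M})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem Formulation and Rounding Approach}\label{sec:form}

\subsection{Mathematical Formulation as a Quadratic Assignment Problem}

Let $G$ be the set of gaps and $S$ the set of shipments. We call the elements of both sets \emph{resources}. The feasible insertions form an arbitrary set $\mathcal C\subseteq G\times S$ of \emph{candidates}. A candidate $i=(g,s)$ uses the resources $g$ and $s$, and we write $i\ni r$ if $i$ uses $r$. Two candidates are \emph{disjoint} if they share no resource.

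The gap and shipment exclusivity constraints of~\cite{source} say that the selected set $X\subseteq\mathcal C$ is a matching. Since a gap receives at most one insertion, its capacity constraint amounts to deleting the candidates that do not fit. We maximize
\begin{equation}\label{eq:obj}
F(X)=\sum_{i\in X}v_i+\sum_{\{i,j\}\subseteq X}w_{ij}
\end{equation}
over matchings, and call the optimum $\OPT$. Here $v_i\ge0$, and for disjoint $i=(g,s)$ and $j=(h,t)$,
\begin{equation}\label{eq:product}
w_{ij}=d_{gh}f_{st}.
\end{equation}
We set $w_{ij}=0$ for all other pairs. The distance matrix $d$ and the flow matrix $f$ are symmetric and nonnegative. No triangle inequality is assumed.

In~\cite{source} the flow matrix is indexed by candidate sequences and rewards geographic clustering. Equation~\eqref{eq:product} takes it to depend on the shipments carried, and not on the gaps they fill. Section~\ref{sec:scope} discusses negative values and longer sequences. Ordinary MaxQAP is the case $|G|=|S|$, $\mathcal C=G\times S$ and $v=0$.

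Throughout, $M=\max\{|G|,|S|,2\}$ and
\begin{equation}
\ell=\ln M,\quad D=\sqrt{M/\ell},\quad \xi=M^{-1/10},\quad \alpha=\tfrac1{64}.
\end{equation}
Note that $1\le D\le M$. ``Large $M$'' means $M\ge M_0$ for an absolute constant $M_0$.

\subsection{From Quadratic Program to Linear Relaxation}

We use the Adams--Johnson relaxation with inequality constraints, as in~\cite{NSS}. It has variables $x_i\ge0$ and $y_{ij}=y_{ji}\ge0$, with $y_{ij}=0$ unless $i$ and $j$ are disjoint:
\begin{equation}\label{eq:LP}
\begin{aligned}
\max\quad&\sum_iv_ix_i+\sum_{\{i,j\}}w_{ij}y_{ij}\\
\text{s.t.}\quad&\sum_{i\ni r}x_i\le1,\qquad\sum_{i\ni r}y_{ij}\le x_j\qquad\forall\,r,j.
\end{aligned}
\end{equation}
The indicators of a matching and of its pairs are feasible, so the optimal value $\LP$ is at least $\OPT$. Fix an optimal solution $(x,y)$. Below, $\sum_{i,j}$ always runs over ordered pairs.

\subsection{Two-Stage Poisson Rounding}\label{sec:round}

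Let $z\ge x$ be a vector with $\sum_{i\ni r}z_i\le2$ for each resource $r$, and discard the candidates with $z_i=0$. Given nonnegative functions $\Lambda_i$, we round as follows.
\begin{enumerate}
\item Draw independent counts $N_j\sim\mathrm{Poisson}(\alpha z_j)$.
\item Given $N=(N_j)_j$, draw independent counts $N'_i\sim\mathrm{Poisson}(\alpha z_i\Lambda_i(N))$.
\item Call $i$ \emph{proposed} if $N_i+N'_i\ge1$. Output the set $X$ of proposed candidates that are disjoint from all other proposed candidates.
\end{enumerate}
The output is always a matching. The functions $\Lambda_i$ steer the second stage toward candidates that go well with those of the first. We use two rules, both analyzed in Section~\ref{sec:SIround}.

\begin{lemma}[Linear rule]\label{lem:star}
Suppose $0\le u_{ij}\le y_{ij}$ and $\sum_ju_{ij}\le Dz_i$ for all $i$. Put $\tau_{ij}=u_{ij}/(Dz_iz_j)$ and $\Lambda_i(N)=\sum_j\tau_{ij}N_j$. Then
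\[
\E F(X)\ge\frac{2^{-13}}{D}\sum_{i,j}u_{ij}w_{ij}.
\]
\end{lemma}

\begin{lemma}[Exponential rule]\label{lem:tilt}
Let $M$ be large. Suppose the matrix $\psi\ge0$ satisfies, for all candidates and all resources $r$,
\begin{align}
&\textstyle\sum_j\psi_{ij}\le\ell^{3/2}z_i,\label{eq:a}\\
&\textstyle\sum_j\psi_{ij}^2/z_j\le4\ell z_i^2,\label{eq:b}\\
&\textstyle\sum_{j\ni r}\psi_{ij}\le\xi z_i,\qquad\sum_{i\ni r}\psi_{ij}\le\xi z_j.\label{eq:c}
\end{align}
Put $\tau_{ij}=\psi_{ij}/(z_iz_j)$ and
\begin{equation}\label{eq:tilt}
\Lambda_i(N)=\prod_m(1+\tau_{im})^{N_m}\exp(-\alpha z_m\tau_{im}).
\end{equation}
Then
\[
\E F(X)\ge2^{-13}\sum_{i,j}(x_ix_j+\psi_{ij})w_{ij}.
\]
\end{lemma}

Neither $u$ nor $\psi$ needs to be symmetric. The factor $\ell$ allowed in \eqref{eq:b} is the source of the $\sqrt{\log M}$ improvement.

\section{Methods}\label{sec:methods}

\subsection{Prices, Corners and Crossings}\label{sec:prices}

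From now on a \emph{pair} is a set $e=\{i,j\}$ with $y_ew_e>0$, where $y_e=y_{ij}$ and $w_e=w_{ij}$. Let $P=\sum_ey_ew_e$ be the quadratic part of $\LP$. We may assume $P>0$, since otherwise a maximum-weight matching for $v$ is optimal.

The \emph{price} $\theta_r$ of a resource is the sum of $y_ew_e$ over the pairs that use $r$. Thus $\sum_{g\in G}\theta_g=\sum_{s\in S}\theta_s=2P$. Label the two members of each pair $e$ as
\[
i_e=(g_e,s_e),\qquad j_e=(h_e,t_e),
\]
so that the largest of the four prices is attained at $g_e$ or $t_e$. This is possible because swapping the labels exchanges $\{g_e,t_e\}$ with $\{h_e,s_e\}$. Write $d_e=d_{g_eh_e}$ and $f_e=f_{s_et_e}$, so that $w_e=d_ef_e$.

The \emph{corner} of $e$ is $c(e)=(g_e,t_e)$. It need not be a candidate. For $c=(g,t)\in G\times S$ put $\Theta_c=\theta_g+\theta_t$, and write $\Theta_e=\Theta_{c(e)}$. Then
\begin{equation}\label{eq:prices}
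\Theta_e\ge\theta_r\ \text{ whenever $e$ uses $r$},\qquad\sum_c\Theta_c\le4MP.
\end{equation}
The first inequality gives
\begin{equation}\label{eq:pack}
\sum_{e\text{ uses }r}\frac{y_ew_e}{\Theta_e}\le1\qquad\forall r.
\end{equation}
Hence the following vector $z$ is admissible in Section~\ref{sec:round}:
\begin{equation}\label{eq:z}
z_i=x_i+\eta_i,\qquad\eta_i=\sum_{e\ni i}\frac{y_ew_e}{\Theta_e}.
\end{equation}

Let $e$ and $e'$ be pairs, possibly equal, with the same corner $(g,t)$. Their \emph{crossing} is $(i,j)=(i_{e'},j_e)$, and we write $(e,e')\to(i,j)$. Both $i$ and $j$ belong to $\mathcal C$. They are disjoint, because $g\ne h_e$ and $s_{e'}\ne t$. By \eqref{eq:product},
\begin{equation}\label{eq:crossw}
w_{ij}=d_ef_{e'}.
\end{equation}
Conversely, fix $i=(g,s)$ and $j=(h,t)$. The LP constraints give
\begin{equation}\label{eq:marg}
\sum_{e:\,j_e=j,\ g_e=g}y_e\le x_j,\qquad\sum_{e':\,i_{e'}=i,\ t_{e'}=t}y_{e'}\le x_i.
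\end{equation}
Multiplying these inequalities yields
\begin{equation}\label{eq:cross}
\sum_{(e,e')\to(i,j)}y_ey_{e'}\le x_ix_j.
\end{equation}

\subsection{Application of the Rounding to the Shipment Selection Problem}\label{sec:apply}

For the linear rule, choose $u$ to maximize $\sum_{i,j}u_{ij}w_{ij}$ under the hypotheses of Lemma~\ref{lem:star}. This is a linear program, and we call its value $U$.

For the exponential rule, call a pair \emph{heavy} if $w_e\ge\Theta_e/D$, \emph{light} if $w_e\le\Theta_e/(\ell D)$, and \emph{middle} otherwise. Let $W_c$ be the sum of $y_ew_e$ over the middle pairs with corner $c$. A corner is \emph{active} if $W_c>\Theta_c/(16M)$. A pair is \emph{active} if it is middle and its corner is active. The active pairs with corner $c$ carry the probability distribution
\[
\pi_c(e)=y_ew_e/W_c.
\]

For active pairs $e,e'$ with the same corner $c$, define
\begin{equation}\label{eq:phi}
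\varphi(e,e')=\frac{y_ey_{e'}\sqrt{w_ew_{e'}}}{DW_c}.
\end{equation}
Let $\psi^0_{ij}$ be the sum of $\varphi(e,e')$ over all such $(e,e')$ that cross to $(i,j)$. This matrix may violate \eqref{eq:c}, so we record the overloaded resources:
\begin{align*}
B(j)&=\Big\{s\in S:\sum_{i\ni s}\psi^0_{ij}>\xi z_j\Big\},\\
B'(i)&=\Big\{h\in G:\sum_{j\ni h}\psi^0_{ij}>\xi z_i\Big\}.
\end{align*}
Call $(e,e')$ \emph{good} if
\begin{equation}\label{eq:good}
\frac{d_e}{f_e}\ge\frac{d_{e'}}{f_{e'}},\qquad s_{e'}\notin B(j_e),\qquad h_e\notin B'(i_{e'}).
\end{equation}
Finally, let $\psi_{ij}$ be the sum of $\varphi(e,e')$ over the good $(e,e')$ that cross to $(i,j)$.

\begin{lemma}\label{lem:valid}
For large $M$, the matrix $\psi$ satisfies \eqref{eq:a}--\eqref{eq:c}. Every set $B(j)$ and $B'(i)$ has at most $\Delta=\ell^{3/2}M^{1/10}$ elements.
\end{lemma}

\begin{proof}
All pairs in this proof are active. Weights at one corner differ by a factor of at most $\ell$, so
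\begin{equation}\label{eq:phibound}
\varphi(e,e')\le\frac{\sqrt\ell}{D}\min\{y_e\pi_c(e'),\ y_{e'}\pi_c(e)\}.
\end{equation}
A middle pair satisfies $y_e\le\ell D\,y_ew_e/\Theta_e$. Therefore
\[
\sum_i\psi^0_{ij}\le\frac{\sqrt\ell}{D}\sum_{e:\,j_e=j}y_e\le\ell^{3/2}\eta_j,
\]
and likewise $\sum_j\psi^0_{ij}\le\ell^{3/2}\eta_i$. Since $\psi\le\psi^0$ and $\eta\le z$, this proves \eqref{eq:a} and the bounds on $|B(j)|$ and $|B'(i)|$.

For a gap $g$ and a shipment $t$, \eqref{eq:marg} and \eqref{eq:phibound} give
\[
\sum_{i\ni g}\psi^0_{ij}\le\frac{\sqrt\ell}{D}\,x_j,\qquad\sum_{j\ni t}\psi^0_{ij}\le\frac{\sqrt\ell}{D}\,x_i,
\]
and $\sqrt\ell/D=\ell/\sqrt M\le\xi$. For a shipment $s$, the sum $\sum_{i\ni s}\psi_{ij}$ vanishes if $s\in B(j)$ and is at most $\xi z_j$ otherwise. For a gap $h$, the same argument with $B'(i)$ bounds $\sum_{j\ni h}\psi_{ij}$. This proves \eqref{eq:c}.

By Cauchy--Schwarz and \eqref{eq:cross},
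\[
\psi_{ij}^2\le\frac{x_ix_j}{D^2}\sum_{(e,e')\to(i,j)}\pi_{c(e)}(e)\,\pi_{c(e')}(e').
\]
Divide by $z_j\ge x_j$ and sum over $j$. Using $W_c>\Theta_c/(16M)$, we get
\[
\sum_j\frac{\psi_{ij}^2}{z_j}\le\frac{x_i}{D^2}\sum_{e':\,i_{e'}=i}\pi_{c(e')}(e')\le\frac{16M}{D^2}\,x_i\eta_i.
\]
Since $M/D^2=\ell$ and $4x_i\eta_i\le z_i^2$, this proves \eqref{eq:b}.
\end{proof}

\subsection{Evaluation Metric and Hybrid Workflow}

Algorithm~\ref{alg} collects the steps. We measure its output by $\LP/F(X^\star)$. This quantity bounds $\OPT/F(X^\star)$ from above and can be computed without solving the instance. Line 5 is optional and can only increase $F(X^\star)$.

\begin{algorithm}[t]
\caption{Certified Shipment Selection}\label{alg}
\begin{algorithmic}[1]
\State Solve \eqref{eq:LP} and compute $z$ from \eqref{eq:z}.
\State $X_0\gets$ a maximum-weight matching for the values $v_i$.
\State $X_1\gets$ the output of the linear rule with $u$.
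\State $X_2\gets$ the output of the exponential rule with $\psi$ (or $\emptyset$ if $M<M_0$).
\State Optionally add other feasible solutions, such as the refined Iterative-QAOA samples of~\cite{source}.
\State \Return the best solution $X^\star$ and the bound $\LP$.
\end{algorithmic}
\end{algorithm}

\section{Results}\label{sec:results}

\subsection{Worst-case guarantee}

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized polynomial-time algorithm that, on every instance of \eqref{eq:obj}--\eqref{eq:product}, returns a matching $X^\star\subseteq\mathcal C$ with
\[
\E F(X^\star)\ge\frac{\LP}{C\sqrt{M/\ln M}}\ge\frac{\OPT}{C\sqrt{M/\ln M}}.
\]
In particular, MaxQAP has an $O(\sqrt{M/\log M})$-approximation, with or without lists.
\end{theorem}

We analyze Algorithm~\ref{alg} here and defer its finite-precision implementation to Section~\ref{sec:cost}. Assume first that $M$ is large, and put
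\[
A=\sum_{i,j}x_ix_jw_{ij},\qquad\Psi=\sum_{i,j}\psi_{ij}w_{ij}.
\]
Lemmas~\ref{lem:star}--\ref{lem:valid} give
\begin{equation}\label{eq:gains}
\E F(X^\star)\ge2^{-13}\max\{U/D,\ A+\Psi\}.
\end{equation}
We bound the contribution of each class of pairs to $P$ in terms of $U$, $A$ and $\Psi$.

Call a system of weights $p_e\in[0,1]$ \emph{sparse} if
\[
\sum_{e:\,i_e=i}p_ey_e\le Dz_i\ \ \forall i,\quad\text{or}\quad\sum_{e:\,j_e=j}p_ey_e\le Dz_j\ \ \forall j.
\]
Put $p_ey_e$ in position $(i_e,j_e)$ of a matrix in the first case, and in position $(j_e,i_e)$ in the second. The matrix meets the hypotheses of Lemma~\ref{lem:star}. Hence
\begin{equation}\label{eq:sparse}
\sum_ep_ey_ew_e\le U\qquad\text{for all sparse }p.
\end{equation}

\textbf{Heavy pairs.}
A heavy pair has $y_e\le Dy_ew_e/\Theta_e$. By \eqref{eq:z}, the indicator of the heavy pairs is sparse, so
\begin{equation}\label{eq:heavy}
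P_{\rm heavy}\le U.
\end{equation}

\textbf{Light pairs.}
Let $\mathcal L_c$ be the set of light pairs with corner $c$, and sum over the corners where it is nonempty. By \eqref{eq:crossw}, \eqref{eq:cross} and Cauchy--Schwarz,
\begin{align}
A&\ge\sum_c\Big(\sum_{e\in\mathcal L_c}y_ed_e\Big)\Big(\sum_{e\in\mathcal L_c}y_ef_e\Big)\nonumber\\
&\ge\sum_c\Big(\sum_{e\in\mathcal L_c}y_e\sqrt{w_e}\Big)^2.\label{eq:CS}
\end{align}
A light pair has $\sqrt{w_e}\ge w_e\sqrt{\ell D/\Theta_e}$. Applying Cauchy--Schwarz again, with \eqref{eq:prices}, gives
\[
A\ge\sum_c\frac{\ell D}{\Theta_c}\Big(\sum_{e\in\mathcal L_c}y_ew_e\Big)^2\ge\frac{\ell DP_{\rm light}^2}{4MP}=\frac{P_{\rm light}^2}{4DP}.
\]
Consequently
\begin{equation}\label{eq:light}
P_{\rm light}\le2\sqrt{DPA}\le P/4+4DA.
\end{equation}

\textbf{Inactive middle pairs.}
By \eqref{eq:prices}, these contribute at most $\sum_c\Theta_c/(16M)\le P/4$.

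\textbf{Active pairs.}
Here we must control the value lost by discarding the crossings that are not good.

\begin{lemma}\label{lem:active}
For large $M$, we have $P_{\rm active}\le30D\Psi+480U$.
\end{lemma}

\begin{proof}
Sums over $c$ run over active corners, so $P_{\rm active}=\sum_cW_c$. The symbol $\Pr_c$ refers to independent samples from $\pi_c$. For a sample $e_a$ we abbreviate $i_{e_a},j_{e_a},s_{e_a},h_{e_a}$ to $i_a,j_a,s_a,h_a$.

\emph{Step 1: good crossings are valuable.}
If $(e,e')$ is good, then $d_ef_{e'}\ge d_{e'}f_e$. The product of these two numbers is $w_ew_{e'}$, so $d_ef_{e'}\ge\sqrt{w_ew_{e'}}$. By \eqref{eq:crossw} and \eqref{eq:phi},
\begin{equation}\label{eq:value}
D\Psi\ge\sum_cW_c\,{\Pr}_c[(e_0,e_1)\text{ is good}].
\end{equation}

\emph{Step 2: a Ramsey argument.}
For a triple $(e_0,e_1,e_2)$ define the events
\begin{align*}
T&:\quad s_1,s_2\in B(j_0)\ \text{ and }\ s_2\in B(j_1),\\
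T'&:\quad h_1,h_2\in B'(i_0)\ \text{ and }\ h_2\in B'(i_1).
\end{align*}
Draw six samples at $c$ and sort them as $e_1,\dots,e_6$ by nonincreasing $d_e/f_e$. Suppose no $(e_a,e_b)$ with $a<b$ is good. Color $\{a,b\}$ red if $s_b\in B(j_a)$, and blue otherwise. By \eqref{eq:good}, blue implies $h_a\in B'(i_b)$.

Every two-coloring of the edges of $K_6$ has a monochromatic triangle, say $a<b<k$. If it is red, then $(e_a,e_b,e_k)$ satisfies $T$. If it is blue, then $(e_k,e_b,e_a)$ satisfies $T'$. A union bound over the $30$ ordered choices of two and the $120$ ordered choices of three of the \emph{unsorted} samples gives
\begin{equation}\label{eq:ramsey}
1\le30\,{\Pr}_c[\text{good}]+120\,{\Pr}_c[T]+120\,{\Pr}_c[T'].
\end{equation}
It remains to show that $\sum_cW_c\Pr_c[T]\le2U$, and the same for $T'$.

\emph{Step 3: a relation of small degree.}
Fix a shipment $t$. For an active corner $(g,t)$, let $\sigma_{gt}(s)$ be the probability that a sample $e$ at this corner has $s_e=s$. For other corners set $\sigma_{gt}=0$. An active pair has $w_e/W_c\le16M/D=16\sqrt{M\ell}$. The LP constraints therefore give
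\[
\sum_g\sigma_{gt}(s)\le16\sqrt{M\ell}\sum_{j\ni t}\sum_{i\ni s}y_{ij}\le16\sqrt{M\ell}.
\]
For shipments $s,s'$, possibly equal, define the symmetric relation
\[
s\sim_ts'\iff\sum_g\sigma_{gt}(s)\sigma_{gt}(s')\ge M^{1/4}.
\]
Summing over $s'$ shows that each $s$ is related to at most $16\sqrt\ell\,M^{1/4}$ shipments.

At a corner $(g,t)$, the event $T$ implies one of
\begin{align*}
T_1&:\quad s_1,s_2\in B(j_0)\ \text{ and }\ s_1\not\sim_ts_2,\\
T_2&:\quad s_1\sim_ts\ \text{ for some }s\in B(j_1).
\end{align*}

\emph{Step 4: both events give sparse weights.}
For an active pair $e$ let $p_e=\Pr_{c(e)}[T_1\mid e_0=e]$, and let $p_e=0$ for other pairs. Fix $j=(h,t)$. Grouping pairs by $g_e$ and using \eqref{eq:marg},
\begin{align*}
\sum_{e:\,j_e=j}p_ey_e&\le x_j\sum_{\substack{s,s'\in B(j)\\s\not\sim_ts'}}\ \sum_g\sigma_{gt}(s)\sigma_{gt}(s')\\
&\le\Delta^2M^{1/4}x_j=\ell^3M^{9/20}x_j\le Dz_j.
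\end{align*}
So $p$ is sparse, and \eqref{eq:sparse} gives
\[
\sum_cW_c\,{\Pr}_c[T_1]=\sum_ep_ey_ew_e\le U.
\]

The event $T_2$ depends only on $e_1$. Let $p'$ be its indicator on the active pairs, extended by zero. For a fixed $j_e=j$, at most $16\Delta\sqrt\ell\,M^{1/4}$ values of $s_e$ allow $p'_e=1$. The pairs with any one such value have total $y_e$ at most $x_j$, by \eqref{eq:LP}. Thus
\[
\sum_{e:\,j_e=j}p'_ey_e\le16\ell^2M^{7/20}x_j\le Dz_j,
\]
and $\sum_cW_c\Pr_c[T_2]\le U$. Together, $\sum_cW_c\Pr_c[T]\le2U$.

Steps 3 and 4 apply to $T'$ after the exchanges
\[
g\leftrightarrow t,\qquad s\leftrightarrow h,\qquad i\leftrightarrow j,\qquad B\leftrightarrow B'.
\]
Indeed, the LP constraints, the bound $\Delta$ and the definition of sparsity are all invariant under them. Now multiply \eqref{eq:ramsey} by $W_c$, sum over $c$, and use \eqref{eq:value}.
\end{proof}

\textbf{Total value.}
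Adding the four classes gives
\[
P\le P/2+481U+4DA+30D\Psi.
\]
Together with \eqref{eq:gains}, this implies
\[
P\le962U+60D(A+\Psi)\le2^{23}D\,\E F(X^\star).
\]
The bipartite matching polytope is integral, so $\sum_iv_ix_i\le F(X_0)$. Hence $\LP\le(1+2^{23}D)\,\E F(X^\star)$ for large $M$.

If $M<M_0$, note that $\sum_jy_{ij}\le Mx_i$. The matrix $(D/M)y$ thus meets the hypotheses of Lemma~\ref{lem:star}, and $U\ge2DP/M$. That lemma holds for every $M$, so $P\le2^{12}M_0\,\E F(X^\star)$. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Tightness for the relaxation}

\begin{theorem}\label{thm:gap}
The worst-case value of $\LP/\OPT$ is $\Theta(\sqrt{M/\log M})$. The same holds for ordinary MaxQAP with the original Adams--Johnson relaxation, in which $y_{jj}=x_j$ and all constraints in \eqref{eq:LP} are equalities.
\end{theorem}

\begin{proof}
Zeroing the diagonal of $y$ turns a solution of the equality form into a solution of \eqref{eq:LP} with the same value. So Theorem~\ref{thm:main} gives both upper bounds, and it suffices to prove the lower bound for the equality form.

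Take $|G|=|S|=M$, complete lists and $v=0$. Let $d$ and $f$ be the adjacency matrices of independent random graphs with edge probability $\rho=\sqrt{\ell/M}$. The value of a fixed bijection is binomial with mean at most $M\ell/2$. By the Chernoff bound, it reaches $3M\ell$ with probability at most $(\mathrm e/6)^{3M\ell}\le\exp(-2M\ell)$. There are at most $\exp(M\ell)$ bijections, so $\OPT\le3M\ell$ with high probability. Also with high probability, all degrees in both graphs are $(1+o(1))\rho M$. Fix such graphs.

Let $m$ be the number of edges of the first graph. For $g\ne h$ put
\[
\bar d_{gh}=d_{gh}-a_g-a_h,\qquad a_g=\frac{\deg(g)-m/(M-1)}{M-2}.
\]
Then $\sum_{h\ne g}\bar d_{gh}=0$ and $a_g=(1+o(1))\rho/2$. Define $\bar f$ in the same way. Set $x_i=1/M$, and for disjoint $i=(g,s)$ and $j=(h,t)$ set
\[
y_{ij}=\frac1{M(M-1)}+\frac{\bar d_{gh}\bar f_{st}}{2\rho M^2}.
\]
These numbers are nonnegative for large $M$, because $\bar d_{gh}\bar f_{st}\ge-(1+o(1))\rho$. The vanishing row sums give all the equalities.

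There are $(1+o(1))\rho^2M^4/2$ sets $\{i,j\}$ with $w_{ij}=1$, and each has $y_{ij}\ge(1-o(1))/(2\rho M^2)$. The solution therefore has value at least $(1-o(1))\rho M^2/4$. Dividing by $3M\ell$ gives a gap of at least $(1-o(1))D/12$.
\end{proof}

\section{Conclusions and Outlook}\label{sec:concl}

We have shown that single-shipment selection with weights \eqref{eq:product} can be approximated within $O(\sqrt{M/\log M})$ in polynomial time, whatever the feasibility lists. This gives the workflow of~\cite{source} a guarantee at every instance size. It also improves the ratio for MaxQAP, extends that ratio to arbitrary lists, and determines the integrality gap of the Adams--Johnson relaxation up to a constant.

The improvement is asymptotic. The constants $C$ and $M_0$ are very large, and we ran no experiments. We therefore claim no gain on the benchmark instances of~\cite{source}, nor on downstream indicators such as shipments delivered.

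Three questions remain. First, flows that depend on the gaps as well as the shipments break identity \eqref{eq:crossw}, and our proof does not cover them. Second, we do not know whether a stronger relaxation yields a better ratio. By Theorem~\ref{thm:gap}, no classical or quantum algorithm can improve on our order of growth when measured against \eqref{eq:LP}. Third, it would be useful to test the rounded solutions as initial states for Iterative-QAOA.

\section{Supplementary Information}\label{sec:SI}

\subsection{Performance of the Two-Stage Rounding}\label{sec:SIround}

Fix disjoint candidates $i$ and $j$. Let $\Gamma$ be the set of candidates that use one of their four resources, including $i$ and $j$ themselves. Then $z(\Gamma)=\sum_{k\in\Gamma}z_k\le8$.

Let $\mathcal E_{ij}$ be the event that $N_j=N'_i=1$ and all other counts $N_k,N'_k$ with $k\in\Gamma$ are zero. On this event $i,j\in X$. The events $\mathcal E_{ij}$ and $\mathcal E_{ji}$ are disjoint and $v\ge0$, so
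\begin{equation}\label{eq:EF}
\E F(X)\ge\sum_{i,j}w_{ij}\Pr[\mathcal E_{ij}].
\end{equation}
Let $\tilde N$ agree with $N$ outside $\Gamma$, equal $1$ at $j$, and vanish on the rest of $\Gamma$. The Poisson probabilities of the two stages give
\begin{multline}\label{eq:exact}
\Pr[\mathcal E_{ij}]=\alpha^2z_iz_j\exp(-\alpha z(\Gamma))\\
\times\E\Big[\Lambda_i(\tilde N)\exp\Big(-\alpha\sum_{k\in\Gamma}z_k\Lambda_k(\tilde N)\Big)\Big].
\end{multline}
We use below that $\alpha^2\exp(-17\alpha)\ge2^{-13}$.

\begin{proof}[Proof of Lemma~\ref{lem:star}]
We have $\Lambda_i(\tilde N)\ge\tau_{ij}$. Since $\sum_mz_m\tau_{km}\le1$, we also have $\E\Lambda_k(\tilde N)\le\tau_{kj}+\alpha$. The LP constraints for the four resources give
\[
\sum_{k\in\Gamma}z_k\tau_{kj}\le\frac1{Dz_j}\sum_{k\in\Gamma}y_{kj}\le4.
\]
By Jensen's inequality, the expectation in \eqref{eq:exact} is at least $\tau_{ij}\exp(-\alpha(4+8\alpha))$. Hence $\Pr[\mathcal E_{ij}]\ge2^{-13}u_{ij}/D$, and \eqref{eq:EF} gives the claim.
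\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $\Lambda_k^\circ$ be the product \eqref{eq:tilt} for $k$, restricted to $m\notin\Gamma$. By \eqref{eq:c}, $\sum_{m\in\Gamma}z_m\tau_{im}\le4\xi$. Thus
\begin{align*}
\Lambda_i(\tilde N)&\ge(1+\tau_{ij})\exp(-4\alpha\xi)\,\Lambda_i^\circ,\\
\Lambda_k(\tilde N)&\le(1+\tau_{kj})\,\Lambda_k^\circ.
\end{align*}
Put $K_{ik}=\sum_mz_m\tau_{im}\tau_{km}$. A Poisson variable $Z$ of mean $\mu$ satisfies $\E b^Z=\exp(\mu(b-1))$. Therefore
\[
\E\Lambda_i^\circ=1,\qquad\E[\Lambda_i^\circ\Lambda_k^\circ]\le\exp(\alpha K_{ik}),
\]
including for $k=i$. Apply Jensen's inequality in \eqref{eq:exact} under the probability measure with density $\Lambda_i^\circ$. This gives
\[
\Pr[\mathcal E_{ij}]\ge\alpha^2z_iz_j(1+\tau_{ij})\exp(-\alpha(8+4\xi+R)),
\]
where
\[
R=\sum_{k\in\Gamma}z_k(1+\tau_{kj})\exp(\alpha K_{ik}).
\]

Condition \eqref{eq:b} says that $K_{kk}\le4\ell$ for every $k$. So $K_{ik}\le4\ell$ by Cauchy--Schwarz, and
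\[
\exp(\alpha K_{ik})\le\min\{M^{1/16},\ 1+M^{1/16}K_{ik}\}.
\]
By \eqref{eq:c}, $\sum_{k\in\Gamma}z_k\tau_{km}\le4\xi$ for every $m$. Combining this with \eqref{eq:a},
\[
\sum_{k\in\Gamma}z_kK_{ik}=\sum_mz_m\tau_{im}\sum_{k\in\Gamma}z_k\tau_{km}\le4\xi\ell^{3/2}.
\]
It follows that
\[
R\le8+4\xi M^{1/16}(\ell^{3/2}+1)=8+o(1).
\]
For large $M$ we thus have $8+4\xi+R\le17$, and $\Pr[\mathcal E_{ij}]\ge2^{-13}(z_iz_j+\psi_{ij})$. Now use $z\ge x$ and \eqref{eq:EF}.
\end{proof}

\subsection{Classical Computation Cost}\label{sec:cost}

The LP has $O(|\mathcal C|^2)$ variables, and there are at most $|\mathcal C|^4$ crossings. To keep all comparisons exact, first round each positive entry of $d$ and $f$ down to an integer power of $4$. This lowers $\LP$ by a factor of at most $16$ and raises the value of no matching, so it affects only $C$. For basic optimal LP solutions, $z$, $u$, $\psi$ and $\tau$ are then rational numbers of polynomial bit length.

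The first-stage means are at most $1/32$, so those counts can be truncated at a polynomial bound. In the second stage we only need to decide whether $N'_i\ge1$. Both stages can therefore be sampled within total variation distance $\delta$ in time polynomial in the input length and $\log(1/\delta)$. Since $0\le F\le\LP$, the loss is at most $\delta\,\LP$. We take $\delta$ to be a small constant multiple of $1/D$.

The bound $F\le\LP$ also shows that one run reaches $\LP/(2CD)$ with probability at least $1/(2CD)$. The best of $O(D\log(1/\varepsilon))$ runs reaches it with probability at least $1-\varepsilon$.

\subsection{A Deterministic Variant}

Without the logarithmic gain, crossings give a small explicit constant.

\begin{proposition}
For arbitrary lists, a deterministic polynomial-time algorithm finds a matching of value at least $\LP/(1+16\sqrt M)$.
\end{proposition}

\begin{proof}
Summing over all pairs with corner $c$, define
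\[
A_c=\Big(\sum_ey_e\sqrt{w_e}\Big)^2,\qquad H_c=\sum_e\frac{y_ew_e^2}{\Theta_c},
\]
and let $H=\sum_cH_c$. The argument for \eqref{eq:CS} gives $\sum_cA_c\le A$. By H\"older's inequality, corner $c$ contributes at most $(A_cH_c\Theta_c)^{1/3}$ to $P$. Applying H\"older's inequality over the corners, with \eqref{eq:prices}, gives $P^2\le4MAH$.

Build a matching $Y$ by repeatedly adding a pair of largest weight whose four resources are unused. Every pair shares a resource with a chosen pair of at least its own weight. By \eqref{eq:pack}, $H\le4F(Y)$.

Next, let $Z_1$ be a maximum-weight matching for the weights $\sum_jw_{ij}x_j$. Let $Z_2$ be one for the weights $\sum_{i\in Z_1}w_{ij}$. Since $x$ is a fractional matching, $\sum_{i\in Z_1,\,j\in Z_2}w_{ij}\ge A$. Color each resource $1$ or $2$ uniformly at random, and keep a member of $Z_k$ if both its resources have color $k$. The result is a matching of expected value at least $A/16$. The method of conditional expectations finds a coloring whose matching $Y'$ has $F(Y')\ge A/16$.

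Hence $P^2\le256M\,F(Y)F(Y')$, and the best of $X_0$, $Y$ and $Y'$ has the stated value.
\end{proof}

\subsection{Scope of the Model}\label{sec:scope}

\textbf{Negative values.}
If $v_i<0$ is allowed, deciding whether $\OPT>0$ is NP-hard, which rules out any multiplicative guarantee under standard assumptions. Take $k$ gaps, complete lists and $d\equiv1$. Let $f$ be the adjacency matrix of a graph, and set every $v_i=-(k-1)/2+1/(2k)$. A matching of size $m<k$ has value at most $m(m-k+1/k)/2\le0$. A matching of size $k$ has positive value exactly when its shipments form a clique.

\textbf{Longer sequences.}
Suppose sequences carry up to $L$ shipments and have nonnegative values. Suppose also that the flow between sequences $q$ and $q'$ is $\sum_{s\in q,\,t\in q'}f_{st}$, and that each shipment of a feasible sequence is feasible alone in the same gap. Keeping one random shipment from each sequence of an optimal solution preserves at least a $1/L^2$ fraction of its quadratic value in expectation. The linear part is a packing of sets of at most $L+1$ resources, which the greedy algorithm approximates within $L+1$. The better of the greedy solution and the output of Theorem~\ref{thm:main} therefore has ratio $O(L^2\sqrt{M/\log M})$.

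\end{document}
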